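# Fourth sound of back-reacted holographic superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when fourth sound approaches first sound at low temperatures in the abelian Higgs model in AdS₄, with a quadratic potential and full back-reaction. For condensates of dimension $3/4<\Delta<3$ the answer is set by a critical charge, $q_c^2=\Delta(3-\Delta)/6$. Above it, the normal density vanishes as $T\to0$ and fourth sound of a stable superfluid reaches its conformal value. This includes the small dimensions for which the probe approximation gives a non-conformal value. Below it, a finite fraction of the charge remains normal, fourth sound stays strictly slower than first sound, and second sound vanishes. The derivation is analytic and assumes nothing about the infrared geometry.

## 1 Introduction

A superfluid carries sound even when its normal component is held at rest. This mode is fourth sound [1]. In helium II the normal component disappears on cooling, and the speed $v_4$ of fourth sound approaches that of first sound. For a conformal superfluid in $2+1$ dimensions one therefore expects $v_4^2\to1/2$.

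The simplest holographic superfluid is a scalar of charge $q$ coupled to a gauge field and gravity in AdS₄ [2, 3, 4]. Yarom [5] computed its fourth sound numerically in the probe limit, $q\to\infty$, extending [6]. He found the conformal value for $\Delta\gtrsim2$ but not for small $\Delta$; for $\Delta=1$ the limit is $1/3$. He tied this to a divergence of the condensate, later studied analytically in [7], and removed it by adding a quartic potential. Herzog and Yarom [8] included back-reaction numerically in AdS₅. They observed that fourth sound falls short of first sound when the charge is small.

Goutéraux and Mefford [9] showed that such behavior can come from a normal density that survives at $T=0$. For a Lifshitz ground state in AdS₄ this happens when the dynamical exponent exceeds 4. Their criterion takes the infrared geometry as input, and for the quadratic potential with $m^2<0$ that input is incomplete. The scalar runs off to infinity, so there is no scale-invariant ground state of the type found in [10]. Horowitz and Roberts [11] found a Poincaré-invariant infrared solution for $q^2>|m^2|/6$ and matched it numerically to AdS₄ at various charges. For $q^2\le|m^2|/5$ they also found Lifshitz-like candidates, which they were unable to match.

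In this work we treat the back-reacted model without an infrared ansatz. Let $b=-m^2=\Delta(3-\Delta)$, and assume
$$
3/4<\Delta<3,\qquad q>0,\qquad b+2q^2>3/2 . \tag{1}
$$
The last inequality is the usual condition for the extremal normal state to be unstable [4, 11]. It is automatic for $3/4<\Delta\le2$. Define
$$
q_c^2=b/6 . \tag{2}
$$
If $q^2\le b/5$, let $z$ be the larger root of $q^2(z^2+z+4)=bz$. Otherwise let $z=1$. Then $z<4$ for $q>q_c$, and $z>4$ for $q<q_c$.

Throughout, $c$ and $C$ are positive constants that depend only on $\Delta$ and $q$, and $f\asymp g$ means $cg\le f\le Cg$. We prove two statements.

**A.** *Along any sequence of nodeless superfluid black branes with $T/\mu\to0$, one has $\rho\asymp\mu^2$, and the normal density obeys*
$$
\begin{aligned}
q>q_c:&\qquad 0\le\rho_n/\rho\le (T/\mu)^{4/z-1-o(1)},\\
q<q_c:&\qquad c\le\rho_n/\rho\le1-c,\qquad s/\rho=(T/\mu)^{2/z+o(1)} .
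\end{aligned} \tag{3}
$$

**B.** *If the solutions are thermodynamically stable, in the sense of section 6, then*
$$
v_4^2=\frac{\rho_s}{2\rho}\left[1+O\!\left(\frac{sT}{\mu\rho}\right)\right]. \tag{4}
$$
*Hence $v_4^2\to1/2$ for $q>q_c$. For $q<q_c$, $v_4^2$ stays in a compact subinterval of $(0,1/2)$ and second sound tends to zero.*

Section 2 reduces fourth sound to two thermodynamic quantities. Section 3 describes the model and gives a variational formula for the normal density. In section 4 we derive bounds on the solutions that are uniform in temperature. In section 5 a Lyapunov function determines their infrared scaling. Section 6 proves A and B, and section 7 is a summary.

## 2 Sound modes in the two-fluid model

Write $\rho=\rho_n+\rho_s$ and $w=sT+\mu\rho_n$. To first order in the normal and superfluid velocities, the momentum density and the current are [6, 8]
$$
T^{tx}=w\,v_n+\mu\rho_s v_s,\qquad J^x=\rho_nv_n+\rho_sv_s . \tag{5}
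$$
Fourth sound [5], and its relation to second sound in a conformal theory (eq. (2.24) of [8]), are given by
$$
v_4^2=\frac{\rho_s}{\mu\,(\partial\rho/\partial\mu)_s},\qquad (sT+\mu\rho)\,v_4^2=\tfrac12\mu\rho_s+w\,v_2^2 . \tag{6}
$$

By scale invariance, $\mu(s,\rho)$ and $T(s,\rho)$ are homogeneous of degree $1/2$. The first law gives $\partial_s\mu=\partial_\rho T$. Together these imply $\rho^2\partial_\rho\mu=\tfrac12\mu\rho-\tfrac12sT+s^2\partial_sT$, so that
$$
v_4^2=\frac{\rho_s}{\rho}\left[\frac12+\frac{sT}{\mu\rho}\Big(\chi-\frac12\Big)\right],\qquad \chi=\left(\frac{\partial\ln T}{\partial\ln s}\right)_\rho . \tag{7}
$$
We therefore need to estimate $w$ and to bound $\chi$.

## 3 Setup

The action is that of [5], with $2\kappa^2=1$:
$$
S=\int d^4x\sqrt{-g}\,\Big(R+6-\tfrac14F^2-|\partial\Psi-iqA\Psi|^2+b|\Psi|^2\Big).
$$
We take
$$
ds^2=-N(u)^2dt^2+du^2+r(u)^2d\vec x^{\,2},\qquad A=\phi(u)\,dt,\qquad\Psi=\psi(u).
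$$
With a prime for $d/du$, define
$$
H=\frac{r'}r,\quad K=\frac{N'}N,\quad\Theta=K+2H,\quad\alpha=\frac\phi N,\quad E=\frac{\phi'}N,\quad Q=r^2E,
$$
and let $U=6+b\psi^2$ and $M^2=2q^2\psi^2$. The equations of motion [4] become
$$
\alpha'=E-K\alpha,\qquad E'=M^2\alpha-2HE, \tag{8a}
$$
$$
\psi''+\Theta\psi'+(b+q^2\alpha^2)\psi=0, \tag{8b}
$$
$$
H'+\Theta H=\tfrac12U-\tfrac14E^2,\qquad K'+\Theta K=\tfrac12U+\tfrac14E^2+\tfrac12M^2\alpha^2, \tag{8c}
$$
$$
H^2+2HK+\tfrac14E^2=\tfrac12U+\tfrac12\psi'^2+\tfrac14M^2\alpha^2 . \tag{8d}
$$

The horizon is at $u=0$, and a subscript $h$ denotes values there. At the horizon $N=\phi=r'=\psi'=0$, $N'=2\pi T$ and $s=4\pi r_h^2$. At infinity $N/r\to1$, $H\to1$, $\phi\to\mu>0$ and $Q\to\rho$. Rescaling $r$, $N$ and $\phi$ by a common constant is a symmetry.

A *superfluid solution* has $\psi>0$ and no source. This means $\psi\propto e^{-\Delta u}$, up to relative corrections of order $e^{-2u}$ and $e^{-2\Delta u}$. With $\delta=\min(\Delta,3-\Delta)$, it follows that
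$$
\lim_{u\to\infty}e^{(3-\delta)u}\,(\psi'+\delta\psi)\le0 . \tag{9}
$$
Here we used $\Delta>3/4$. For smaller $\Delta$, the nonlinear corrections are not subleading to the source term.

Equations (8a) and (8b) show that $Q,\phi>0$ and $\psi'<0$ for $u>0$. Combining (8c) and (8d) gives
$$
H'=H(K-H)-\tfrac12\psi'^2-\tfrac14M^2\alpha^2 . \tag{10}
$$
Thus $rH/N$ decreases to its boundary value 1, and $H>0$. The Noether charge of [10] gives
$$
K-H=\tfrac12E\alpha+\tau,\qquad\tau=\frac{sT}{2r^2N}. \tag{11}
$$
In particular $K>H$ and $N<r$. Since $(2N^2-\phi^2)'=4N^2(H+\tau)>0$, we also have $\alpha^2<2$.

To find $\rho_n$ and $\rho_s$ we add $A_x=a(u)$ and $g_{tx}=r^2h(u)$, with $h(\infty)=0$. The linearized equations are [8]
$$
(Na')'+Qh'=M^2Na,\qquad \frac{r^4h'}N+Qa=\Pi=\text{const}. \tag{12}
$$
At the boundary, $v_s=-a/\mu$, $J^x=-Na'$ and $T^{tx}=r^4h'/N$. As in [8, 9], we use the solution generated by a boost. Its Wronskian with $(a,h)$ is
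$$
N(\phi a'-a\phi')-(1-N^2/r^2)\,\Pi-sTh ,
$$
and is constant. Comparing its values at the two ends gives $T^{tx}-\mu J^x=-sTh(0)$. By (5), this says $v_n=-h(0)$.

First take $v_s=0$ and $\Pi=1$. Then
$$
\frac1w=v_n=\int_0^\infty \frac{N(1-Qa)}{r^4}\,du .
$$
Multiplying the first equation in (12) by $a$ and integrating shows that this equals the on-shell value of the convex functional
$$
\frac1w=\min_{a(\infty)=0}\int_0^\infty N\left[a'^2+M^2a^2+\frac{(1-Qa)^2}{r^4}\right]du , \tag{13}
$$
whose Euler–Lagrange equation is (12). Dropping $a'^2$ and minimizing pointwise gives a lower bound. The trial function $a=0$ gives an upper bound:
$$
\int_0^\infty\frac N{r^4}\,\frac{M^2}{M^2+E^2}\,du\ \le\ \frac1w\ \le\ \int_0^\infty\frac N{r^4}\,du\ \le\ \frac1{sT}. \tag{14}
$$
The last step uses (11) in the form $(N^2/r^2)'=(Q\phi+sT)N/r^4$. It shows that $\rho_n\ge0$.

Next take $v_n=0$ and $a(\infty)=1$. The same integration by parts gives
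$$
\frac{\rho_s}\mu=\int_0^\infty\left[N(a'^2+M^2a^2)+\frac{r^4h'^2}N\right]du>0 . \tag{15}
$$

## 4 Bounding the solutions

Introduce a coordinate $y=\int_0^u\sqrt U\,du$, and write a dot for $d/dy$. Let $\lambda=U^{-1/2}$, and let a hat denote multiplication by $\lambda$. Then $6\lambda^2+b\hat\psi^2=1$, and
$$
\omega\equiv-\dot\lambda/\lambda=b\lambda^2\hat\psi\,\psi'\le0 .
$$
By (8), the variables $X=(\lambda,\hat\psi,\psi',\alpha,\hat E,\hat H,\hat K)$ obey an autonomous polynomial system in $y$. This system is regular at $\lambda=0$, which represents $\psi=\infty$.

**Lemma 1.** *Consider all solutions with a regular horizon, $E_h\ge0$, and $\psi,H>0$ for $u>0$.*

*(a) $|\psi'|\le C_0$ for a constant $C_0$. For $y\ge1$, $X$ lies in a fixed compact set on which $\hat H\ge c$.*

*(b) For $y\ge2$, $-\psi'\ge c\hat\psi$.*

*(c) For $y\le2$, $U\asymp U_h$, $r\asymp r_h$ and $N\asymp Tu$. Moreover $\beta\equiv\frac12U_h-\frac14E_h^2\ge cU_h$.*

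*Proof.* (a) Let $Y=H+K$. Then $Y\le\Theta\le2Y$, and
$$
Y'=-\Theta Y+U+\tfrac12M^2\alpha^2 .
$$
At the horizon $Y=+\infty$. Since $Y'\ge U-2Y^2$ and $U$ decreases, we have $Y\ge\sqrt{U/2}$ everywhere. Equation (8b) now gives
$$
|\psi'|'\le\psi\big(b+2q^2-\sqrt{b/2}\,|\psi'|\big).
$$
So $|\psi'|\le C_0=(b+2q^2)\sqrt{2/b}$, and $|\omega|\le C\lambda^2$. Next, $d\hat Y/dy\le-\hat Y^2+C\hat Y+C$, which bounds $\hat Y$ for $y\ge1$. The constraint (8d) bounds $\hat E$.

Let $\mathcal K$ be the closure of the set of all values $X(y)$ with $y\ge1$. It is compact and invariant under the forward flow, and $\hat H\ge0$ on it.

Suppose $\hat H=0$ at some point of $\mathcal K$. By (10), the forward orbit of that point has $\hat H=\lambda\psi'=\hat\psi\alpha=0$. Then $\hat\psi$ is constant, and (8d) gives $\hat E^2=2$. Since $\dot\alpha=\hat E-\hat K\alpha$, the function $\alpha$ cannot vanish identically, so $\hat\psi=0$. Thus $U=6$, $E^2=12$ and $K'=6-K^2$. It follows that $K\to\sqrt6$ and $\alpha^2\to2$ along the orbit.

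Actual solutions follow this orbit arbitrarily closely over arbitrarily long intervals. On them, the coefficients of (8b) come arbitrarily close to those of
$$
\psi''+\sqrt6\,\psi'+(b+2q^2)\psi=0 .
$$
By (1) this equation is strictly oscillatory, so $\psi$ has a node. This contradiction shows that $\hat H>0$ on $\mathcal K$, and compactness gives $\hat H\ge c$.

(b) For $y\ge1$ we have $d|\psi'|/dy\ge-C|\psi'|+b\hat\psi$, and $\hat\psi$ decreases. Integrate over $[y-1,y]$.

(c) Since $\omega$ is bounded, $U\asymp U_h$ and $u\le C/\sqrt{U_h}$. From (8c), $(r^2N)''\le CU_h\,r^2N$, so $N\le CTu$. The decreasing function $rH/N$ starts at $r_h\beta/4\pi T$, so $H\le C\beta u$. This gives $r\asymp r_h$. Comparing with $\hat H\ge c$ at $y=1$ gives $\beta\ge cU_h$. Finally $(r^2N')'>0$ gives $N\ge cTu$. ∎

We next control the region near the boundary. A subscript 0 refers to a point $u_0$ with $y\ge2$, and $x=u-u_0\ge0$.

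**Lemma 2.** *Fix $\bar\psi$, and let the constants depend on it. For a superfluid solution with $\psi_0\le\bar\psi$,*
$$
r\asymp N\asymp r_0e^x,\qquad\mu\le Cr_0,\qquad\rho\le Cr_0^2 .
$$
*If $\psi_0=\bar\psi\ge2C_0/\delta$, then also $\alpha_0+E_0\ge c$, $\mu\asymp r_0$ and $\rho\asymp r_0^2$.*

*Proof.* By Lemma 1(b), $\psi$ decays exponentially in $x$, with uniform constants. Since $K>H\ge c$, equations (8a), (8b) and $\tau'=-\Theta\tau$ show that $\psi'$, $E$, $\alpha$ and $\tau$ do too. By (11) and (8d), $H$ and $K$ then tend exponentially to 1. This proves $r/r_0\asymp N/N_0\asymp e^x$, and $N_0\asymp r_0$ because $N/r\to1$.

The function $p=-\psi'/\psi\ge0$ obeys
$$
p'=p^2-\Theta p+b+q^2\alpha^2 . \tag{16}
$$
The right side tends to $(p-\delta)(p-3+\delta)$, uniformly for bounded $p$. There are two cases.

- If $\Delta\le3/2$, this limit is positive on $[0,3/4]$. So $p\ge3/4$ beyond a bounded distance.
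- If $\Delta>3/2$, it is negative at $p=3/2$. So $p>3/2$ beyond a bounded distance, since otherwise $p$ could never reach $\Delta$.

Hence $\psi\le Ce^{-\gamma x}$, with $\gamma=3/4$ or $3/2$ respectively. In both cases $\gamma>1/2$ and $\gamma+\delta>1$.

For $\tilde\phi=\phi/N_0$ and $\tilde Q=Q/r_0^2$, the Maxwell equation now gives
$$
\tilde\phi'\le Ce^{-x}\tilde Q,\qquad\tilde Q'\le Ce^{(1-2\gamma)x}\tilde\phi .
$$
Both coefficients are integrable, so Gronwall's inequality yields
$$
\tilde\phi+\tilde Q\le C(\alpha_0+E_0). \tag{17}
$$
This gives the upper bounds on $\mu$ and $\rho$.

For the lower bounds, let $G=\psi'+\delta\psi$. Using $b=\delta(3-\delta)$, we can rewrite (8b) as
$$
\big(r^2Ne^{-\delta u}G\big)'=r^2Ne^{-\delta u}\big[\delta(\Theta-3)-q^2\alpha^2\big]\psi . \tag{18}
$$
By (8d), $\Theta^2\ge3(H^2+2HK)\ge9-\frac34E^2$, so $3-\Theta\le E^2/4$. Our choice of $\bar\psi$ gives $G_0\ge C_0$. Integrating (18) from $u_0$ to infinity and using (9) and (17), we find
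$$
C_0\le G_0\le C(\alpha_0+E_0)^2\int_0^\infty e^{(1-\delta-\gamma)x}dx .
$$
So $\alpha_0+E_0\ge c$. On $0\le x\le1$ we have $\psi\ge c$, and therefore $\tilde\phi'\ge c\tilde Q$ and $\tilde Q'\ge c\tilde\phi$. Both increasing functions are thus bounded below at $x=1$. ∎

Superfluid solutions have been constructed numerically [4, 12]. To see that statement A is never empty, we check that one exists for every $\psi_h>0$. Shoot in $e=E_h\in[0,\sqrt{2U_h})$, and call $e$ *admissible* if $\psi,H>0$ for all $u>0$.

The value $e=0$ is admissible, and it has $\mathcal S\equiv\lim_{u\to\infty} r^2Ne^{-\delta u}G>0$. This follows from (8c) and (18), since $\alpha=0$ and $\Theta\ge3$. By Lemma 1, the admissible set is closed and stays away from $\sqrt{2U_h}$. Let $[0,e_*]$ be its component containing 0. By the first paragraph of the last proof, admissible solutions tend exponentially to the AdS₄ fixed point, which attracts all nearby solutions.

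- Let $\Delta>3/2$. At $e_*$, $p$ tends to $\delta$ or to $\Delta$. The root $\delta$ of (16) is attracting, so in the first case all nearby $e$ would be admissible. Hence $p\to\Delta$, and the source vanishes.
- Let $\Delta\le3/2$. Since $\delta>3/4$, the right side of (18) decays exponentially, so $\mathcal S$ is continuous in $e$. If $\mathcal S(e_*)>0$, nearby solutions have $G>0$ at large $u$ and are again admissible. Hence $\mathcal S$, which is proportional to the source, vanishes somewhere in $(0,e_*]$.

## 5 The infrared geometry

Fix a large constant $\psi_*\ge2C_0/\delta$, depending only on $\Delta$ and $q$. It is chosen so that $|\omega|\le C\lambda^2$ is as small as we need below wherever $\psi\ge\psi_*$.

If $\psi_h$ stays bounded, Lemma 2 at $y=2$ and Lemma 1(c) give $\mu\le CT$. So $T/\mu\to0$ forces $\psi_h\to\infty$. Let $y_*$ be the point where $\psi=\psi_*$, and rescale so that $r(y_*)=1$. Lemma 2 gives
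$$
N(y_*)\asymp\mu\asymp\rho\asymp1 . \tag{19}
$$
By Lemma 1, $|d\psi^2/dy|\le C$ and $\hat H\asymp1$. Therefore $y_*\to\infty$, and
$$
\ln(1/r)\asymp y_*-y\quad(2\le y\le y_*),\qquad U_h\le C\ln(1/r_h),\qquad T\asymp N|_{y=2}\sqrt{U_h}. \tag{20}
$$
Since $N<r$, these relations also show that $\psi_h\to\infty$ implies $T/\mu\to0$.

**Lemma 3.** *For every $\eta>0$ there is a constant $C_\eta$ such that $N\ge r^{z+\eta}/C_\eta$ on $2\le y\le y_*$. If $q<q_c$, then also $N\le C_\eta\, r^{z-\eta}$ there.*

*Proof.* We first construct a Lyapunov function. Equations (8) and (11) give
$$
Y'=\tfrac12E\alpha'-K\tau-\psi'^2,\qquad Y=2K-\tfrac12E\alpha-\tau .
$$
It follows that
$$
L=\sqrt{4-\alpha^2}\,(H+K)
$$
obeys the exact identity
$$
\sqrt{4-\alpha^2}\;L'=2\alpha'^2+\tau\big[\alpha\alpha'-(4-\alpha^2)K\big]-(4-\alpha^2)\psi'^2 . \tag{21}
$$
By Lemma 1, $\hat L$ is bounded and
$$
d\hat L/dy\ge\dot\alpha^2-C(\hat\tau+\lambda^2).
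$$
Both error terms are under control. First, $\hat\Theta\ge1/\sqrt2$, so $d\hat\tau/dy=-(\hat\Theta+\omega)\hat\tau\le-\hat\tau/2$. Second, Lemma 1(b) gives $\int_y^{y_*}\lambda^2dy\le C\ln(\psi/\psi_*)$. Hence
$$
\int_y^{y_*}\big(\dot\alpha^2+\hat\tau+\lambda^2\big)\,dy\le C\ln(2+y_*-y). \tag{22}
$$

Now consider an orbit segment in $\mathcal K$ on which the integrand of (22) vanishes. Let $\zeta=\hat K/\hat H$. Equation (11) and $\hat E=\hat K\alpha$ give $\alpha^2=2(\zeta-1)/\zeta$, so $\zeta$ is constant. The constraint (8d) then makes $\hat H$ constant, and with it $\hat K$ and $\hat E$. There are two possibilities.

- If $\alpha=0$, then $\hat E=0$ and $\zeta=1$.
- If $\alpha>0$, then (8a) gives $q^2/b=\zeta\hat H^2$, and (8d) gives $\hat H^{-2}=\zeta^2+\zeta+4$. Thus $\zeta>1$ solves $q^2(\zeta^2+\zeta+4)=b\zeta$.

These are the AdS and Lifshitz solutions of the massive vector theory [13, 10], and their exponents are those of the candidates in [11]. All have $\zeta\le z$. For $q<q_c$ the only ones are $\zeta=1$ and $\zeta=z$.

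Divide $[y,y_*]$ into unit intervals, with a remainder shorter than one. By compactness of $\mathcal K$, for each $\eta'>0$ there is a threshold $d>0$ with the following property. If the integral in (22) over a unit interval is less than $d$, then $(\alpha,\hat E,\hat H,\hat K)$ stays within $\eta'$ of one fixed point on that interval. Call such intervals good. By (22), at most $Cd^{-1}\ln(2+y_*-y)$ intervals are not good.

On good intervals $\hat K\le(z+C\eta')\hat H$, and on the others $\hat K$ and $\hat H$ are bounded. Integrating, and using (19), gives
$$
\ln(1/N)\le(z+C\eta')\ln(1/r)+C_{\eta'}\ln(2+y_*-y).
$$
By (20) the last term can be absorbed into the first. This proves the lower bound on $N$.

For $q<q_c$ it remains to exclude the fixed point with $\alpha=0$. Because $6q^2<b$, we can choose $k$ with
$$
2\sqrt6\,q^2/b<k<2/\sqrt6 .
$$
The function $V=\hat E+k\alpha+\hat\tau$ obeys
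$$
\dot V=(2q^2\hat\psi^2-k\hat K)\,\alpha+(k-2\hat H-\omega)\,\hat E-(\hat\Theta+\omega)\,\hat\tau .
$$
We have $\hat\psi^2\le1/b$, while (8d) and (11) give $\hat K\ge\hat H\ge1/\sqrt6-CV$. So there is a constant $V_0>0$ such that $\dot V\le0$ whenever $V\le V_0$ and $\psi\ge\psi_*$.

A solution with small $V$ anywhere in $[2,y_*]$ would therefore have small $V$ at $y_*$. Lemma 2 forbids this, since the source vanishes. Hence $V\ge c$ throughout $[2,y_*]$.

For small $\eta'$, every good interval thus lies near the fixed point with $\zeta=z$. On those intervals $\hat K\ge(z-C\eta')\hat H$, and integrating as before proves the upper bound on $N$. ∎

## 6 Fourth sound at low temperatures

**Proof of A.** We use the normalization (19), which already gives $\rho\asymp\mu^2$.

Let $q>q_c$. On $1\le y\le2$ we have $E^2\le CU\le CM^2$. Keeping only this interval in the lower bound (14), and using Lemma 1(c), we get
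$$
w\le C\,r_h^4U_h/T .
$$
Lemma 3 and (20) give $r_h\le T^{1/z-o(1)}$ and $U_h=r_h^{-o(1)}$. Therefore
$$
\frac{sT+\mu\rho_n}{\mu\rho}\le(T/\mu)^{4/z-1-o(1)},
$$
which tends to zero because $z<4$.

Let $q<q_c$, and choose $\eta<z-4$. We split the integral $\int Nr^{-4}du$ in (14) into three parts.

- On $2\le y\le y_*$, Lemma 3 and (20) bound the integrand by $Ce^{-c(y_*-y)}$, and $du\le dy$.
- On $y\le2$, the integrand is at most a constant times its value at $y=2$, by Lemma 1(c).
- On $y\ge y_*$, it is at most $Ce^{-3x}$, by Lemma 2.

The integral is therefore bounded, and $w\ge c$. Since $sT\to0$, we conclude that $\rho_n/\rho\ge c$. Lemma 3 and (20) also give $T=r_h^{z+o(1)}$, which is the entropy law in (3).

It remains to bound $\rho_s$ from below. Take $a$ as in (15), and measure $x$ from $y_*$. Since $N\asymp e^x$, for $0\le x\le1$ we have
$$
1=a(\infty)\le|a(x)|+C\Big(\int_0^\infty Na'^2\,dx\Big)^{1/2}.
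$$
Square this and average over $0\le x\le1$, where $M^2N\ge c$. Comparison with (15) gives $\rho_s/\mu\ge c$, and so $\rho_s/\rho\ge c$. ∎

Fourth sound involves a derivative along a branch of solutions, so we must specify the branch. We call a smooth branch *stable* if it has two properties:

1. Its specific heat at fixed $\rho$ is positive, so that $\chi\ge0$.
2. No nearby planar initial data with the same horizon area and total charge has a lower energy density $\epsilon$.

Both are requirements for the solutions to describe thermal equilibrium.

**Proof of B.** We use the second property to bound $\chi$ from above. Take $r$ as the radial coordinate, and consider initial data with vanishing extrinsic curvature and profiles $\psi(r)$, $Q(r)$. For $f=r\,g^{rr}$, the Hamiltonian constraint is linear:
$$
f_r+\mathcal Af=\mathcal B,\qquad \mathcal A=\frac{r\psi_r^2}2+\frac{Q_r^2}{4M^2r^3},\qquad\mathcal B=\frac{r^2U}2-\frac{Q^2}{4r^2}.
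$$
Keep the profiles of a given solution, but solve this equation with $f=0$ at a slightly larger radius $\tilde r>r_h$. The total charge and the scalar asymptotics do not change. The energy density changes by $-2\delta f(\infty)$. With $n=\exp(-\int_r^\infty\mathcal A\,dr)=N/rH$, stability then gives
$$
\epsilon(\tilde r,\rho)-\epsilon(r_h,\rho)\le2\int_{r_h}^{\tilde r}n\mathcal B\,dr .
$$
At $\tilde r=r_h$ both sides vanish. By the first law, both have first derivative $8\pi r_hT$ there. Comparing second derivatives, we obtain
$$
1+2\chi\le r_h\,\big(\mathcal A+\mathcal B_r/\mathcal B\big)_{r_h}.
$$

At the horizon, (8) gives $\mathcal B=r_h^2\beta$, $\psi_r=-b\psi_h/r_h\beta$ and $Q_r=r_hM_h^2E_h/\beta$. Also $E_h^2<2U_h$, so $\mathcal B_r\le2r_hU_h$. Therefore
$$
1+2\chi\le\frac{2b^2\psi_h^2+M_h^2E_h^2}{4\beta^2}+\frac{2U_h}\beta\le C ,
$$
where the last step is Lemma 1(c).

Inserting $0\le\chi\le C$ into (7) proves (4), and statement A then gives the claims about $v_4$. Finally, (4) and (6) give $w\,v_2^2=O(sT)$. For $q<q_c$ we have $w\ge c\mu\rho$, so
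$$
v_2^2\le(T/\mu)^{1+2/z-o(1)}\to0 .
$$
This completes the proof. ∎

For $q>q_c$, stability can be replaced by the hydrodynamic condition $0\le v_2^2\le1$. Indeed, (6) is equivalent to
$$
v_4^2-\tfrac12=\frac{w}{sT+\mu\rho}\,\big(v_2^2-\tfrac12\big),
$$
and we have shown that the prefactor tends to zero.

## 7 Summary

In the back-reacted abelian Higgs model, the low temperature behavior of fourth sound changes at $q_c^2=\Delta(3-\Delta)/6$. For $\Delta=1$ and $\Delta=2$ the critical charge is $1/\sqrt3$.

Above $q_c$, fourth sound reaches first sound without any modification of the potential. For $q^2>|m^2|/5$ the deviation is at most $(T/\mu)^{3-o(1)}$. The anomalous scaling of $\rho/\mu^2$ seen in [5] is absent at every finite charge. In particular, the probe value $v_4^2=1/3$ for $\Delta=1$ arises only when $q\to\infty$ is taken before $T\to0$.

Below $q_c$, fourth sound is non-conformal for a different reason: a normal component survives at zero temperature. The black branes are forced onto the Lifshitz-like scaling with $z>4$ proposed in [11], and the mechanism of [9] then operates. The threshold has a simple form because two conditions coincide in AdS₄. The larger Lifshitz exponent passes through 4 at exactly the charge where the Poincaré-invariant infrared solution ceases to be available.

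Statement A holds for all nodeless solutions. Statement B takes thermodynamic stability as a hypothesis, which we have not derived. We have not treated $q=q_c$, or dimensions outside (1). For $q<q_c$ we have bounded $\rho_n/\rho$ away from 0 and 1, but have not shown that it converges or computed a limiting value.
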